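\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{Newton stratification for polynomials: the almost supersingular strata.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the Newton polygon of the exponential sums of a polynomial $f$ over a finite field in terms of the number $e$ of its distinct roots. If $f$ has degree $d$, almost all slopes lie at distance $O(1/\sqrt{\log_p(d/e)})$ from $1/2$. The bound is asymptotically sharp, both at this scale, where the extremal distribution is Gaussian, and for the number of slopes below a fixed $\lambda<1/2$. Consequently, in every characteristic, there are families of Artin--Schreier curves of genus $g$ with big monodromy and a number of moduli linear in $g$, whose Newton polygons have codimension at least $(1/4-\varepsilon)g^2$ in $\mathcal A_g$.
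\end{abstract}

\maketitle

\section*{Introduction}

Fix a prime $p$ and a primitive $p$-th root of unity $\zeta$. Let $k=\F_q$ with $q=p^a$, and write $k_r=\F_{q^r}$. For $f\in k[X]$ of degree $d\geq2$ prime to $p$, put
$$S_r(f):=\sum_{x\in k_r}\zeta^{\Tr_{k_r/\F_p}f(x)},\qquad L(f,T):=\exp\Big(\sum_{r\geq1}S_r(f)\frac{T^r}{r}\Big).$$
By Weil's work, $L(f,T)$ is a polynomial with $d-1$ reciprocal roots. Their $q$-adic valuations $\lambda_1\leq\dots\leq\lambda_{d-1}$ are the {\it slopes} of $f$. They depend neither on $k$ nor on $\zeta$, and satisfy $\lambda_i+\lambda_{d-i}=1$. Repeated $p-1$ times, they are the slopes of the Artin--Schreier curve $C_f:Y^p-Y=f(X)$, of genus $g=(p-1)(d-1)/2$. The Newton polygon with these slopes stratifies the space of polynomials of degree $d$.

\medskip

On the open stratum the slopes are spread over $[0,1]$. Zhu \cite{zhu} proved that they tend to the numbers $i/d$ as $p$ grows, and Blache and F\'erard \cite{bf} found them exactly, together with the equation of the complement, for $p\geq3d$.

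\medskip

Much less is known about the other end of the stratification, where the slopes approach $1/2$. When they all equal $1/2$, one calls $f$ {\it supersingular}. Van der Geer and van der Vlugt \cite{gv1,gv2} constructed supersingular families with about $\log_pd$ parameters when $d-1$ is a power of $p$. Scholten and Zhu showed that some degrees carry no supersingular polynomial, and settled small genus for $p=2$ (\cite{sz1,sz2}). The theorem of Moreno and Moreno \cite{mm} and its refinement by Blache \cite{bl} bound the first slope from the $p$-adic digits of the exponents of $f$.

\medskip

How large these strata can be is part of a question of Oort on the dimension of the locus of supersingular Jacobians (\cite{oo1}, Remark 6.3). A polygon close to the supersingular one has codimension about $g^2/4$ in the moduli space $\mathcal A_g$, while curves have $3g-3$ moduli. One therefore expects families of curves with such a polygon to be small, or to have extra endomorphisms. For the supersingular polygon, with $g\geq16$ fixed and $p$ large, Urbanik and Yang proved a result of this kind (\cite{uy}, Theorem 1.6).

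\medskip

This paper shows that, for fixed $p$ and large $d$, the strata near the supersingular one are very large. They are governed by the multiplicities of the roots of $f$. For $1\leq e<d$, say that $f$ is of {\it type $e$} if
$$f=f_1+f_2,\qquad f_1\text{ has at most $e$ distinct roots in }\overline k,\qquad \deg f_2\leq e.$$
Examples are $X^d+f_2$, and $u^N$ with $\deg u\leq e$. Put $\ell:=\log_p(d/e)$. We prove that as $\ell\to\infty$, {\it every} $f$ of type $e$ satisfies
$$\frac1d\sum_i\Big|\lambda_i-\frac12\Big|\leq(1+o(1))\sqrt{\frac{p+1}{6\pi(p-1)\,\ell}}\,,$$
and, for fixed $0<\lambda<1/2$,
$$\#\{i,~\lambda_i\leq\lambda\}\leq d\Big(\frac ed\Big)^{I(\lambda)-o(1)},\qquad I(\lambda):=1-\min_{0<z\leq1}\log_p\frac{1+z+\dots+z^{p-1}}{z^{(p-1)\lambda}}.$$
Neither the constant nor the exponent can be improved, and the slopes of the extremal polynomials obey a central limit theorem ({\it cf.} Theorem 4.1).

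\medskip

Taking $e$ proportional to $d$, we obtain for each $\varepsilon>0$ and every large $d$ prime to $p$ a family of curves of dimension at least $c(p,\varepsilon)g$, whose polygons all have codimension at least $(1/4-\varepsilon)g^2$ in $\mathcal A_g$. The monodromy of its exponential sums contains the special linear group, or the symplectic group if $p=2$ ({\it cf.} Theorem 4.2). In characteristic $2$ this gives hyperelliptic families in every large genus. Our results stop short of the supersingular stratum itself, whose dimension we do not determine. They show that no sublinear bound for that dimension can extend to all polygons within $\varepsilon d$ of it.

\medskip

The closest earlier results we know concern isolated examples. For $f=X^d$ the reciprocal roots are Gauss sums, whose valuations are given by Stickelberger's theorem. Griffon \cite{gr} and Ulmer \cite{ul} proved the equidistribution statements which make such valuations concentrate, in their work on the Brauer--Siegel ratio. No formula of that kind is available for the polynomials considered here.

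\medskip

We use Dwork's trace formula \cite{dw}, with a basis of polynomials $P_i$ imitating the fractional powers $f_1^{i/d}$ in place of the monomials. In this basis the Frobenius matrix is, to high $p$-adic precision, supported near the graph of multiplication by $p$ modulo $d$. We then average the usual Hodge estimate along paths of length about $\ell$, by the standard device of adding a coboundary; this turns it into a sum of digits. Sharpness comes from a degeneration to monomials.

\medskip

Section 1 sets up the trace formula. Section 2 constructs the basis and locates the significant coefficients of the matrix. Section 3 estimates its minors and gives an explicit inequality (Proposition 3.2), valid for all $p$. Section 4 produces the extremal polygons and contains the two main theorems.

\section{Dwork operators and exponential sums.}

The material of this section is classical ({\it cf.} \cite{dw}, \cite{se}). We allow an arbitrary lift of $f$, because the coefficientwise Teichm\"uller lift destroys multiple roots.

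\medskip

Let $\OO$ be the ring of Witt vectors of $k$, and $\tau$ its Frobenius. Let $E(T)=\exp(\sum_{j\geq0}T^{p^j}/p^j)\in\Z_p[[T]]$ be the Artin--Hasse series. Choose $\gamma\in\Z_p[\zeta]$ of valuation $v_p(\gamma)=1/(p-1)$ with $E(\gamma)=\zeta$. We normalize the valuation $v$ by $v(\gamma)=1$, so that $v_q=v/(a(p-1))$. We extend $\tau$ by $\gamma^\tau=\gamma$, let it act on series through their coefficients, and put $\phi(P)(X):=P^\tau(X^p)$.

\subsection{Splitting functions.} For $h\in\OO[X]$ define $G_c(h)$ by
$$\exp\Big(\sum_{j\geq0}\phi^j(h)\frac{T^{p^j}}{p^j}\Big)=\sum_{c\geq0}G_c(h)T^c,$$
and set $F_h:=\sum_cG_c(h)\gamma^c$. Clearly $F_{h+h'}=F_hF_{h'}$.

\medskip

{\bf Lemma 1.1.} {\it i) $G_c(h)$ lies in $\OO[X]$ and has degree at most $c\deg h$.

ii) $c!\,G_c(h)$ is a $\Z$-linear combination of products $\phi^{j_1}(h)\cdots\phi^{j_s}(h)$ with $p^{j_1}+\dots+p^{j_s}=c$.

iii) If $h$ lifts $f$, and $t$ is the Teichm\"uller lift of $x\in k_r$, then
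$$\prod_{i=0}^{ar-1}\phi^i(F_h)(t)=\zeta^{\Tr_{k_r/\F_p}f(x)}.$$}

{\it Proof.} Part ii) follows by expanding the exponential: the coefficients count the permutations of $c$ letters with given cycle lengths. It implies the bound on the degree. Now write $h=\sum_{i,n}p^nt_{in}X^i$ with Teichm\"uller elements $t_{in}$. The generating series is then $\prod_{i,n}E(Tt_{in}X^i)^{p^n}$, so its coefficients are integral. For iii), apply to each factor Dwork's identity $\prod_{i<ar}E(\gamma u^{p^i})=\zeta^{\Tr\overline u}$, valid for the Teichm\"uller lift $u$ of any $\overline u\in k_r$. The factors with $n\geq1$ contribute $1$.

\subsection{The Fredholm determinant.} Let $h$ be a lift of $f$ of degree $d$, and $F:=F_h$. By Lemma 1.1, $F$ converges on a closed disc of some radius greater than $1$. Let $\mathcal H$ be the Banach space of series over $\C_p$ converging on this disc. The operator $U(\sum c_iX^i):=\sum c_{pi}X^i$ is completely continuous on $\mathcal H$, and $U(Q(X^p)P)=Q\,U(P)$. Put
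$$\alpha:=(U\circ F^{\tau^{a-1}})\circ\dots\circ(U\circ F^\tau)\circ(U\circ F).$$
By Lemma 1.1 iii), Dwork's trace formula reads $(q^r-1)\Tr(\alpha^r)=S_r(f)-\xi^r$, with $\xi:=\zeta^{\Tr_{k/\F_p}f(0)}$. Equivalently,
\begin{equation}\label{fred}
\det(1-T\alpha)=\prod_{i\geq0}(1-\xi q^iT)\,L(f,q^iT).
\end{equation}

Any sequence of monic polynomials $P_i\in\OO[X]$ with $\deg P_i=i$ is an orthogonal basis of $\mathcal H$. Given one, define the matrix $B=(b_{ij})_{i,j\geq0}$ by
$$U(FP_j)=\sum_{i\geq0}b_{ij}P_i^\tau.$$
The matrix of $\alpha$ in the basis $(P_i)$ is $B^{\tau^{a-1}}\cdots B^\tau B$. Since $U(G_c(h)P_j)$ has degree at most $(j+cd)/p$, we have the Hodge estimate
\begin{equation}\label{hodge}
v(b_{ij})\geq\frac{pi-j}{d}.
\end{equation}

We describe Newton polygons by their Legendre transforms. With $x^+:=\max(x,0)$, put
$$H_f(\lambda):=\sum_{i=1}^{d-1}(\lambda-\lambda_i)^+.$$
Raising the polygon lowers $H_f$.

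\medskip

{\bf Proposition 1.1.} {\it Let $\Psi$ and $\rho$ be real functions on $\Z_{\geq0}$, with $\rho(i)\to\infty$, such that
$$v(b_{ij})\geq\Psi(i)-\Psi(j)+(p-1)\rho(i)\qquad\text{for all }i,j.$$
Then $H_f(\lambda)\leq\sum_{i\geq0}(\lambda-\rho(i))^+$ for every $\lambda$.}

\medskip

{\it Proof.} Let $c_n$ be the coefficient of $T^n$ in $\det(1-T\alpha)$. By the Cauchy--Binet formula, $\pm c_n$ is the sum of the products
$$\prod_{s=0}^{a-1}\det\big(b_{ij}^{\tau^s}\big)_{i\in J_{s+1},\,j\in J_s},$$
over all sets $J_0,\dots,J_{a-1}$ of $n$ indices, with $J_a=J_0$. In each product the contributions of $\Psi$ cancel, so that $v_q(c_n)\geq\min_{\#J=n}\sum_{i\in J}\rho(i)$. Hence
$$\max_n\,(\lambda n-v_q(c_n))\leq\sum_i(\lambda-\rho(i))^+.$$
The left side is the sum of $(\lambda-\mu)^+$ over the slopes $\mu$ of $\det(1-T\alpha)$. By (\ref{fred}) these include the slopes of $f$.

\section{Congruences for the coefficients of the matrix $B$.}

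In this section and the next, $f=f_1+f_2$ is of type $e$. After enlarging $k$, we may assume that $f_1$ splits. We lift it to
$$h_1=u\prod_l(X-\alpha_l)^{N_l},\qquad\sum_lN_l=d,$$
where $u\in\OO^\times$ and the $\alpha_l\in\OO$, at most $e$ in number, are distinct modulo $p$. We lift $f_2$ to $h_2$ of degree at most $e$, and take $h=h_1+h_2$.

\subsection{Orders of vanishing.} Fix an integer $M\geq1$. For $P\in\OO[X]$ and $\beta\in\OO$, let $\ord_\beta P$ be the supremum of the $n$ such that $(X-\beta)^n$ divides $P$ in $(\OO/p^M)[X]$. We have $\ord_\beta(PQ)\geq\ord_\beta P+\ord_\beta Q$.

\medskip

{\bf Lemma 2.1.} {\it i) If $c<M(p-1)$, then $\ord_{\alpha_l}G_c(h_1)\geq c(N_l-2M)$.

ii) If $\ord_\beta P\geq n$ for a real number $n$, then $\ord_{\beta^\tau}U(P)\geq n/p-1-M$.}

\medskip

{\it Proof.} i) We may assume $N_l\geq2M$. Since $\phi^j(X-\alpha_l)\equiv(X-\alpha_l)^{p^j}$ modulo $p$, we have
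$$\phi^j(h_1)\in\big((X-\alpha_l)^{p^j},\,p\big)^{N_l}\subset\big((X-\alpha_l)^{p^j(N_l-2M)},\,p^{2M}\big).$$
By Lemma 1.1 ii), the remainder of $c!\,G_c(h_1)$ on division by $(X-\alpha_l)^{c(N_l-2M)}$ is a multiple of $p^{2M}$. As $v_p(c!)\leq c/(p-1)<M$, the remainder of $G_c(h_1)$ is a multiple of $p^M$.

ii) Let $b=\lfloor n/p\rfloor$; we may assume $b\geq M$. Then
$$(X-\beta)^{pb}\in(X^p-\beta^\tau,\,p)^b\subset\big((X^p-\beta^\tau)^{b-M},\,p^M\big).$$
Thus $(X^p-\beta^\tau)^{b-M}$ divides $P$ modulo $p^M$, and $(X-\beta^\tau)^{b-M}$ divides $U(P)$ modulo $p^M$.

\subsection{The basis.} Let $K:=9M^2$. For real $t\geq0$, put
$$A_t:=\prod_l(X-\alpha_l)^{(\lfloor tN_l\rfloor-K)^+}.$$
The shift by $K$ will absorb the losses in Lemma 2.1. We have $A_0=1$, and $A_t$ divides $A_{t'}$ for $t\leq t'$. Moreover
\begin{equation}\label{deg}
td-10M^2e\leq\deg A_t\leq td.
\end{equation}

{\bf Definition 2.1.} {\it We choose monic polynomials $P_i\in\OO[X]$ of degree $i$, such that $P_i$ divides $P_{i+1}$ and every $A_t$ is one of the $P_i$. From now on $B$ is the matrix attached to this basis.}

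\medskip

Such a sequence is obtained by inserting the linear factors of the $A_t$ one at a time. By (\ref{deg}), $A_{j/d}$ divides $P_j$.

\medskip

{\bf Proposition 2.1.} {\it If $v(b_{ij})<M(p-1)$, there is an integer $c$ with
$$|pi-j-cd|\leq10pM^2e.$$}

{\it Proof.} We have
$$U(FP_j)=\sum_{c,c'\geq0}\gamma^{c+c'}Q_{c,c'},\qquad Q_{c,c'}:=U\big(P_j\,G_c(h_1)\,G_{c'}(h_2)\big)\in\OO[X].$$
By hypothesis there are $c,c'$ with $c+c'<M(p-1)$ such that the coordinate of $Q:=Q_{c,c'}$ on $P_i^\tau$ is nonzero modulo $p^M$. Comparing degrees gives
$$pi\leq j+cd+c'e\leq j+cd+pMe.$$

For the opposite inequality put $t=j/d$ and $t'=(t+c)/p$. As $A_t$ divides $P_j$, Lemma 2.1 i) gives
$$\ord_{\alpha_l}\big(P_jG_c(h_1)\big)\geq(t+c)N_l-1-K-2Mc.$$
Then Lemma 2.1 ii) gives
$$\ord_{\alpha_l^\tau}Q\geq t'N_l-\frac{1+K+2Mc}{p}-1-M\geq t'N_l-\frac K2-2M^2-M-\frac32\geq t'N_l-K.$$
The polynomials $X-\alpha_l^\tau$ are pairwise comaximal, so $A_{t'}^\tau$ divides $Q$ modulo $p^M$. It also divides $P_n^\tau$ for all $n\geq\deg A_{t'}$. The part of the expansion of $Q$ with $n<\deg A_{t'}$ is therefore the remainder of $Q$ on division by $A_{t'}^\tau$, and it vanishes modulo $p^M$. Hence $i\geq\deg A_{t'}$, and (\ref{deg}) gives $pi\geq j+cd-10pM^2e$.

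\section{Estimates for the minors of $B$.}

Let $s(n)$ be the sum of the digits of $n$ in base $p$. Throughout this section $m\geq1$ is an integer with
\begin{equation}\label{hyp}
200\,m^2p^me\leq d.
\end{equation}
We apply Section 2 with $M=2m$, and put $\eta:=40m^2e/d$, so that $\eta p^m\leq1/5$.

\subsection{Paths and digits.} Define the weight of a pair of indices by
$$\omega(i,j):=v(b_{ij})+\frac{j-i}{d}-\frac{p-1}{2}\Big\lfloor\frac id\Big\rfloor.$$
Writing $\{x\}$ for the fractional part of $x$, we get from (\ref{hodge})
\begin{equation}\label{omega}
\omega(i,j)\geq(p-1)\Big(\frac id-\frac12\Big\lfloor\frac id\Big\rfloor\Big)\geq(p-1)\max\Big(\Big\{\frac id\Big\},\frac{i}{2d}\Big)\geq0.
\end{equation}
A {\it path of length $n$ ending at $i_n$} is a sequence of indices $i_0,\dots,i_n$. Its weight is $\sum_{r=1}^n\omega(i_r,i_{r-1})$. Put $W:=m(p-1)/2$.

\medskip

{\bf Lemma 3.1.} {\it Suppose that a path of length $m$ and weight $\mu<W$ ends at $i<d$. Then there is an integer $0\leq n\leq p^m+1$ such that
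$$s(n)\leq\mu+3\qquad\text{and}\qquad\frac{n-1}{p^m}-2\eta\leq\frac id\leq\frac{n}{p^m}+2\eta.$$}

{\it Proof.} Let the path be $i_0,\dots,i_m=i$, and put $y_r=\{i_r/d\}$. By (\ref{omega}) we have $(p-1)\sum_{r=1}^my_r\leq\mu$, and $i_r<md$ for $r\geq1$. The definition of $\omega$ then gives
$$v(b_{i_ri_{r-1}})<W+m+W=mp\leq M(p-1).$$
By Proposition 2.1 there are integers $c_r$ and real numbers $\epsilon_r$ with
\begin{equation}\label{rec}
py_r=y_{r-1}+c_r+\epsilon_r,\qquad|\epsilon_r|\leq p\eta\qquad(1\leq r\leq m).
\end{equation}
Since $p\eta\leq1/5$, we have $c_r\geq-1$. Put $n_0=1$ and $n_r=n_{r-1}+c_rp^{r-1}$. Iterating (\ref{rec}) yields
\begin{equation}\label{loc}
|p^ry_r-y_0-(n_r-1)|\leq\eta(p+\dots+p^r)\leq2\eta p^r\leq\frac25.
\end{equation}
In particular $0\leq n_r\leq p^r+1$. We take $n=n_m$; then (\ref{loc}) gives the required bounds on $i/d=y_m$.

We claim that $s(n_r)\leq s(n_{r-1})+c_r$. For $c_r\geq0$ this is the subadditivity of $s$. If $c_r=-1$, then $n_r\geq0$ forces $n_{r-1}\geq p^{r-1}$. So either $n_{r-1}=p^{r-1}$, or $r\geq2$ and $n_{r-1}=p^{r-1}+1$. In both cases subtracting $p^{r-1}$ lowers the sum of digits by $1$. This proves the claim.

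Summing (\ref{rec}) and using $mp\eta\leq p^m\eta<1$, we conclude that
$$s(n)\leq1+\sum_{r=1}^mc_r\leq1+(p-1)\sum_{r=1}^my_r+y_m+mp\eta\leq\mu+3.$$

\subsection{The lower bound for the Newton polygon.} Define
$$D_m(\lambda):=p^{-m}\sum_{n=0}^{p^m-1}\Big(\lambda-\frac{s(n)}{m(p-1)}\Big)^+.$$

{\bf Proposition 3.1.} {\it There are functions $\Psi$ and $\rho\geq0$ satisfying the hypothesis of Proposition 1.1, such that $\rho(i)\geq1/2$ for $i\geq d$, and such that any $i$ with $\rho(i)<1/2$ is the end of a path of length $m$ and weight $m(p-1)\rho(i)$.}

\medskip

{\it Proof.} Let $\mu_r(i)$ be the minimum of $W$ and of the weights of all paths of length $r$ ending at $i$. It exists because finite weights are nonnegative elements of $\frac1{2d}\Z$. We have $\mu_0=0$, and since $\omega\geq0$,
$$\mu_{r+1}(i)\leq\mu_r(j)+\omega(i,j).$$
Put $\Phi=\frac1m\sum_{r=0}^{m-1}\mu_r$. Averaging the last inequality over $0\leq r<m$ gives
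$$\omega(i,j)\geq\Phi(i)-\Phi(j)+\frac{\mu_m(i)}{m}.$$
So we may take
$$\Psi(i)=\Phi(i)+\frac id,\qquad\rho(i)=\frac12\Big\lfloor\frac id\Big\rfloor+\frac{\mu_m(i)}{m(p-1)}.$$

{\bf Proposition 3.2.} {\it Let $f$ have degree $d$ and type $e$, and let $m$ satisfy (\ref{hyp}). Then for $0\leq\lambda\leq1/2$,
$$H_f(\lambda)\leq\big(d+200\,m^2p^me\big)\left(D_m\Big(\lambda+\frac{3}{m(p-1)}\Big)+p^{-m}\right).$$}

{\it Proof.} By Propositions 1.1 and 3.1, $H_f(\lambda)$ is at most the sum of $\lambda-\rho(i)$ over the $i<d$ with $\rho(i)<\lambda$. To each such $i$, Lemma 3.1 attaches an integer $0\leq n\leq p^m+1$ with
$$\rho(i)\geq\frac{s(n)-3}{m(p-1)}.$$
A given $n$ is attached to at most $d/p^m+4\eta d+1\leq R$ indices, where $R:=d/p^m+200m^2e$. The integers $n<p^m$ therefore contribute at most $Rp^mD_m(\lambda+\frac{3}{m(p-1)})$. Each of the two remaining values of $n$ contributes at most $R\lambda\leq R/2$.

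\section{Extremal Newton polygons}

\subsection{Degeneration to monomials.} Let $m\geq2$ and $N=p^m-1$. Over $\F_{p^m}$, the reciprocal roots of $L(X^N,T)$ are, up to sign, the Gauss sums of all nontrivial multiplicative characters. By Stickelberger's theorem the slopes of $X^N$ are the numbers $s(n)/(m(p-1))$ with $0<n<N$. Thus
\begin{equation}\label{stick}
H_{X^N}(\lambda)=p^mD_m(\lambda)-\lambda\qquad(0\leq\lambda\leq1).
\end{equation}

{\bf Lemma 4.1.} {\it Let $f\in\overline\F_p[X]$ have degree prime to $p$, and $t$ distinct roots of multiplicity exactly $N=p^m-1$. For all but finitely many $c\in\overline\F_p^\times$ we have
$$H_{cf}(\lambda)\geq t\,\big(p^mD_m(\lambda)-\lambda\big)\qquad(0\leq\lambda\leq1).$$}

{\it Proof.} We use the Grothendieck--Katz theorem (\cite{ka1}, Theorem 2.3.1): the Newton polygon of an abelian scheme rises under specialization, and equals the generic one on a dense open set. So for all but finitely many $c$, the curve $C_{cf}$ has the same slopes as the curve
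$$C:\ Y^p-Y=z^{-N}f(X)\qquad\text{over }\overline\F_p((z)).$$
After a finite extension of the base, $C$ has a semistable model. Its $p$-rank is zero, so the reduction of its Jacobian has no toric part. The Jacobian therefore has good reduction, and its special fibre is the product of the Jacobians of the components of the model.

Let $x_0$ be a root of multiplicity $N$. The substitution $X=x_0+zZ$ gives an integral equation for $C$, which reduces to $Y^p-Y=uZ^N$ with $u\neq0$. So the Gauss valuation in $Z$ extends to a valuation of the function field of $C$ whose residue field is the function field of $C_{X^N}$. This curve has positive genus, hence occurs as a component of every semistable model. Different roots give different valuations, and so different components.

The slopes of the special fibre thus contain $t$ copies of those of $C_{X^N}$. We conclude by the specialization theorem and (\ref{stick}), after dividing all multiplicities by $p-1$.

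\subsection{The distribution of the slopes.} If $n$ is uniformly distributed in $[0,p^m)$, then $s(n)/(m(p-1))$ is the mean of $m$ independent variables, each uniform on $\{0,\frac1{p-1},\dots,1\}$. These have expectation $1/2$ and variance
$$\sigma^2:=\frac{p+1}{12(p-1)}.$$
Let $\mathcal G(x):=\frac1{\sqrt{2\pi}}\int_{-\infty}^\infty(x-y)^+\exp(-y^2/2)\,dy$. Since second moments are bounded, the central limit theorem gives
\begin{equation}\label{clt}
\frac{\sqrt m}{\sigma}\,D_m\Big(\frac12+\frac{\sigma x_m}{\sqrt m}\Big)\longrightarrow\mathcal G(x)\qquad\text{if }x_m\to x.
\end{equation}
The function $I$ of the introduction is the rate function of these variables, divided by $\log p$. It is continuous on $(0,1/2)$ with values in $(0,1)$. Cram\'er's theorem (\cite{dz}, Theorem 2.2.3) gives
\begin{equation}\label{cramer}
D_m(\lambda_m)=p^{-(I(\lambda)+o(1))m}\qquad\text{if }\lambda_m\to\lambda\in(0,1/2).
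\end{equation}

{\bf Theorem 4.1.} {\it Fix $p$. Let $d$ (prime to $p$) and $e$ vary so that $\ell=\log_p(d/e)\to\infty$. For $f\in\overline\F_p[X]$ of degree $d$, put $x_i:=\sqrt\ell\,(\lambda_i-\frac12)/\sigma$. The following hold uniformly over all $f$ of type $e$.

i) For each fixed real $x$,
$$\frac1d\sum_i(x-x_i)^+\leq\mathcal G(x)+o(1).$$
In particular $\frac1d\sum_i|\lambda_i-\frac12|\leq\big(\sigma\sqrt{2/\pi}+o(1)\big)/\sqrt\ell$.

ii) For each fixed $0<\lambda<1/2$,
$$\#\{i,~\lambda_i\leq\lambda\}\leq d\,(e/d)^{I(\lambda)+o(1)}.$$

If moreover $e\to\infty$, there are polynomials of degree $d$ with at most $e$ distinct roots for which i) and ii) are equalities, for all $x$ and $\lambda$. For these polynomials the $x_i$ become equidistributed with respect to the standard Gaussian law.}

\medskip

{\it Proof.} Take $m=\lfloor\ell-4\log_p\ell\rfloor$. Then $m\sim\ell$ and $m^2p^me/d\leq\ell^{-2}$. So (\ref{hyp}) holds for large $\ell$, and Proposition 3.2 reads
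\begin{equation}\label{upper}
H_f(\lambda)\leq(1+o(1))\,d\left(D_m\Big(\lambda+\frac3{m(p-1)}\Big)+p^{-m}\right)\qquad(0\leq\lambda\leq1/2).
\end{equation}
The left side of i) equals $\frac{\sqrt\ell}{\sigma d}H_f(\frac12+\frac{\sigma x}{\sqrt\ell})$. For $x\leq0$, i) therefore follows from (\ref{upper}) and (\ref{clt}). The symmetry of the slopes gives $H_f(\frac12+y)=H_f(\frac12-y)+(d-1)y$, and likewise $\mathcal G(x)=\mathcal G(-x)+x$; this settles the case $x>0$. The last assertion of i) is the case $x=0$, since $\sum|\lambda_i-\frac12|=2H_f(\frac12)$.

For ii), note that $\#\{i,~\lambda_i\leq\lambda\}\leq mH_f(\lambda+1/m)$, and apply (\ref{upper}) and (\ref{cramer}).

Now assume $e\to\infty$. Put $m'=\lceil\ell\rceil+2$, $N=p^{m'}-1$ and $t=\lfloor d/N\rfloor$. Then $3d/e\leq N\leq p^3d/e$, so that $t+1\leq e$ and $tp^{m'}\sim d$. Choose a polynomial with $t$ roots of multiplicity $N$ and, if $d>tN$, one more root of multiplicity $d-tN$. By Lemma 4.1, a suitable scalar multiple $f$ of it satisfies
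$$H_f(\lambda)\geq(1+o(1))\,d\,\big(D_{m'}(\lambda)-\lambda p^{-m'}\big)\qquad(0\leq\lambda\leq1).$$
As $m'\sim\ell$, (\ref{clt}) gives equality in i). Since $\#\{i,~\lambda_i\leq\lambda\}\geq H_f(\lambda)$ and $I(\lambda)<1$, (\ref{cramer}) gives equality in ii). Finally, the convex functions $\frac1d\sum(x-x_i)^+$ converge pointwise to the smooth function $\mathcal G$. Their right derivatives $\frac1d\#\{i,~x_i\leq x\}$ therefore converge to $\mathcal G'$, which is the Gaussian distribution function.

\subsection{Large families.} For $e<d$, let $V_{d,e}$ be the affine space of the polynomials
$$X^d+\sum_{1\leq i\leq e,\ p\nmid i}a_iX^i.$$
Its dimension is at least $e/2$, and all its points are of type $e$. The sums $-S_r(f)$ are the Frobenius traces of a lisse sheaf $\mathcal F$ on $V_{d,e}$, of rank $d-1$ and pure of weight $1$, which is symplectic if $p=2$. Let $\Gamma$ be its geometric monodromy group.

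\medskip

{\bf Lemma 4.2.} {\it Assume $p^3\leq e<d$. Then $\Gamma$ contains $SL_{d-1}$ if $p$ is odd, and $\Gamma=Sp_{d-1}$ if $p=2$.}

\medskip

{\it Proof.} We follow Katz's method of moments \cite{ka2}. By Deligne's theorems \cite{de}, the identity component of $\Gamma$ is semisimple. Moreover the dimension $M_4$ of the $\Gamma$-invariants in $\mathcal F^{\otimes2}\otimes(\mathcal F^\vee)^{\otimes2}$ is the upper limit, as $r\to\infty$, of the mean of $q^{-2r}|S_r(f)|^4$ over $V_{d,e}(k_r)$.

By orthogonality of characters, only the quadruples with $y_1^i+y_2^i=y_3^i+y_4^i$ for all $i\leq e$ contribute to this mean. For odd $p$, the equations with $i=1,2$ force $\{y_1,y_2\}=\{y_3,y_4\}$. For $p=2$, those with $i=1,3$ force the $y_j$ to be equal in pairs. Each such quadruple contributes $1$, so $M_4=2$ for odd $p$ and $M_4=3$ for $p=2$. Larsen's alternative (\cite{ka2}, Theorem 1.1.6) states that in these cases $\Gamma$ is either as claimed or finite.

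Suppose that $\Gamma$ is finite. It acts irreducibly, as $M_4\leq3$, and each Frobenius element normalizes it. So each Frobenius element has a scalar power, and every point of $V_{d,e}$ is supersingular. Rescaling $X$, we see that $cX^d+w$ is supersingular for all $c\neq0$, where $w=X^{p^3-1}$. Since $\sum_{c\in k_r}S_r(cX^d+w)=q^r$, we get $v_q(S_r(w))\geq r/2$ for all $r$. All slopes of $w$ are then at least $1/2$. But by 4.1 one of them is $1/(3(p-1))$, a contradiction.

\medskip

{\bf Theorem 4.2.} {\it For every prime $p$ and every $\varepsilon>0$ there is $\delta>0$ with the following property. For all large $d$ prime to $p$, with $e=\lfloor\delta d\rfloor$ and $g=(p-1)(d-1)/2$,

i) every $f\in V_{d,e}$ satisfies $\sum_i|\lambda_i-\frac12|\leq\varepsilon(d-1)$, and the Newton stratum of $\mathcal A_g$ containing the Jacobian of $C_f$ has codimension at least $(\frac14-\varepsilon)g^2$;

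ii) the curves $C_f$, $f\in V_{d,e}$, fill a locus of dimension at least $e/2-2$ in $\mathcal M_g$;

iii) $\Gamma$ contains $SL_{d-1}$ if $p$ is odd, and equals $Sp_{2g}$ if $p=2$.

As $\varepsilon\to0$ one can take $\log_p(1/\delta)=\big(\frac{p+1}{6\pi(p-1)}+o(1)\big)\varepsilon^{-2}$.}

\medskip

{\it Proof.} The inequality in i) and the value of $\delta$ come from Theorem 4.1 i). The inequality implies that the Newton polygon $\nu$ of $C_f$ satisfies $\nu(x)\geq x/2-\varepsilon g$. By Oort's formula (\cite{oo2}, Theorem 4.1), the codimension of its stratum is the number of integer points $(x,y)$ with $0\leq x\leq g$ and $0\leq y<\nu(x)$. This is at least $\sum_{x=1}^g(x/2-\varepsilon g)\geq(\frac14-\varepsilon)g^2$.

A curve of genus at least $2$ has finitely many automorphisms. The automorphism $Y\mapsto Y+1$ of $C_f$ determines $X$ up to an affine substitution. Given $X$, it determines $f$ up to adding some $P^p-P$, and hence determines $f\in V_{d,e}$. So the fibres of $V_{d,e}\to\mathcal M_g$ have dimension at most $2$, which gives ii). Part iii) is Lemma 4.2.

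\medskip

{\bf Remark 4.1.} Taking $e=\lfloor d^\theta\rfloor$ with $0<\theta<1$ gives families with big monodromy and at least $e/2-2$ moduli, in which at most $d^{1-(1-\theta)I(\lambda)+o(1)}$ slopes lie outside $(\lambda,1-\lambda)$. Theorem 4.1 is sharp among polynomials of type $e$. We do not know whether some other family allows a larger $\delta$ in Theorem 4.2.

\end{document}
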